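\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\len}{length}

\title{Complete factorial rings without small Cohen--Macaulay modules}
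\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14, 13F15; Secondary 13D22, 13D45, 14E20}

\begin{document}
\begin{abstract}
Hochster's small Cohen--Macaulay conjecture was recently disproved by
rings that fail Serre's condition $(S_3)$. A complete factorial ring
with residue field $\CC$ satisfies $(S_3)$, and is Cohen--Macaulay in
dimension at most four, so those examples leave the factorial case open.
We prove that the conjecture is false for complete factorial rings, and
that no Serre condition restores it. For every $n$ we construct a
complete local unique factorization domain with residue field $\CC$
that satisfies $(S_n)$ and has no small Cohen--Macaulay module, no lim
Cohen--Macaulay sequence and no weakly lim Cohen--Macaulay sequence.
There are such rings in mixed characteristic, with residue field
$\overline{\FF}_p$, for all large $p$. We also obtain counterexamples of
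arbitrarily large depth that are Cohen--Macaulay on the punctured
spectrum. The construction combines nonabelian covers of projective
space, defined by graphs of large girth, with a binary code that removes
cohomology in low degrees and keeps the signature of a surface section
large.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{small Cohen--Macaulay module} over a local ring $B$ is a nonzero
finite module of depth $\dim B$. Hochster conjectured that every
complete local domain has one \cite{Ho}. There are two asymptotic
weakenings \cite{BHM,Ma}. Let $\nu_B(M)$ be the least number of
generators of $M$, and let $\mathbf x$ be a system of parameters. A
sequence $(M_j)$ of finite modules of dimension $\dim B$ is \emph{lim
Cohen--Macaulay} if the length of $\HH_i(\mathbf x;M_j)$ is
$o(\nu_B(M_j))$ for each $i\ge1$. It is \emph{weakly lim
Cohen--Macaulay} if the alternating sum $\chi_1(\mathbf x;M_j)$ of these
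lengths is $o(\nu_B(M_j))$. Neither condition depends on $\mathbf x$.

All three existence statements are now known to fail
\cite{OAI,AC1,AC2}, and the problem becomes to find the classes of rings
for which they hold. Two classes are natural candidates. The first
consists of the rings satisfying $(S_n)$ for some large $n$. In the
counterexamples of \cite{Ch,OAI,An3,AC1,AC2} the obstruction comes from a
second local cohomology module, and none of those rings satisfies
$(S_3)$.

The second consists of the complete unique factorization domains. If the
residue field is algebraically closed of characteristic zero, such a
ring satisfies $(S_3)$, and it is Cohen--Macaulay when its dimension is
at most four; see \cite{HO} and \cite[pp.~539--540]{Li}. In higher
dimension it need not be Cohen--Macaulay \cite{FK}. Tavanfar reduced
Hochster's conjecture to excellent factorial rings, and singled out the
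complete factorial rings as a class that his reduction does not reach
\cite[Section~1]{Ta}. We show that the conjecture fails on the
intersection of the two classes.

\subsection{The results}
Let $A$ be a regular local ring and $B$ a finite $A$-algebra. We say that
$B$ has an \emph{Euler gap} over $A$ if there is $\theta>0$ such that
\begin{equation}\label{eq:gap}
 \rk_AM\le(1-\theta)\,\nu_A(M)\qquad\text{for every finite $B$-module }M.
\end{equation}
Suppose that $B\supset A$ is local with the same residue field, and let
$\mathbf x$ be a regular system of parameters of $A$. Then
$\chi_1(\mathbf x;M)=\nu_A(M)-\rk_AM$, so \eqref{eq:gap} gives
$\chi_1(\mathbf x;M)\ge\theta\,\nu_B(M)$. This excludes weakly lim
Cohen--Macaulay sequences, and with them lim Cohen--Macaulay sequences
and small Cohen--Macaulay modules.

\begin{theorem}[Factorial counterexamples]\label{main:ufd}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
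\item There is a complete local unique factorization domain with
coefficient field $\CC$ that satisfies $(R_2)$ and $(S_{n+1})$ and has an
Euler gap over a power series subring.
\item For all but finitely many primes $p$ there is a complete local
unique factorization domain of mixed characteristic $(0,p)$, with residue
field $\overline{\FF}_p$, that has the same properties.
\end{enumerate}
These rings have no small Cohen--Macaulay module, no lim Cohen--Macaulay
sequence and no weakly lim Cohen--Macaulay sequence.
\end{theorem}

The rings in (a) are built from a family of cones with the following
properties.

\begin{theorem}[Cones of large depth]\label{main:depth}
For every $n\ge2$ there is a complete normal local domain with
coefficient field $\CC$ that has depth at least $n+1$, is
Cohen--Macaulay on the punctured spectrum, and has an Euler gap over a
power series subring.
\end{theorem}

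\subsection{Strategy of proof}
The obstruction itself is the signature inequality of
\cite{An2,OAI,AC2}. The task is to reconcile it with the vanishing of
low-degree cohomology and of the class group.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \emph{The criterion} (Section~\ref{sec:criterion}). The completed
cone over a polarized variety $(X,H)$ of dimension $N$, smooth in
codimension two, has an Euler gap if
$(K_X^2-2c_2(X))\cdot H^{N-2}>(N+1)H^N$.
\item \emph{A cover of $\PP^n$} (Section~\ref{sec:cover}). A graph with
many triangles defines a Galois cover $Y\to\PP^n$ that satisfies this
inequality with a large margin. A girth condition makes the cover flat.
The quotient of $Y$ by a central involution is a complete intersection,
so all intermediate cohomology lies in one eigensheaf.
\item \emph{Raising the depth} (Section~\ref{sec:depth}). We take an
abelian cover of a power of $Y$ and divide by a binary code. Every
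K\"unneth summand that involves the bad eigensheaf then has a second
factor which stays negative until the higher cohomology of that
eigensheaf has vanished.
\item \emph{Removing the class group} (Section~\ref{sec:ufd}). The code
has a perfect group of symmetries acting transitively on the factors.
Together with the deck transformations, it gives a group whose ring of
invariants is factorial.
\item \emph{Completion} (Section~\ref{sec:completion}). The conditions
$(R_2)$ and $(S_3)$ keep this ring factorial after completion, over $\CC$
and over the Witt vectors.
\end{enumerate}

\subsection{Related work and organization}
The signature obstruction is due to Anghel in the graded case
\cite{An2}. Its local forms are due to Chen, to OpenAI and to Anghel and
Chindea \cite{Ch,OAI,An3,AC1,AC2}. The only recent result that we use is
\cite[Theorem~D]{AC2}, stated below as Theorem~\ref{thm:surface}. For the
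assertion about small Cohen--Macaulay modules, the earlier theorem of
\cite{OAI} suffices (Remark~\ref{rem:small}). Section~\ref{sec:criterion}
adapts the passage to higher dimension in \cite[Sections~10--11]{AC2} to
mildly singular varieties, and we claim no novelty for it. The flat base
changes follow \cite[Section~7]{AC1}, and power substitutions are also
used in \cite[Section~9]{AC2}.

Covers branched along arrangements, and the computation of their Chern
numbers, go back to \cite{Hi,BHH}. For abelian covers see \cite{Pa}.
Lemma~\ref{lem:completion} is a variant of results of Scheja \cite{Sc}
and Flenner \cite{Fl}. The new parts are the constructions of
Sections~\ref{sec:cover}--\ref{sec:ufd} and the two theorems.
Theorem~\ref{main:depth} is proved in Section~\ref{sec:depth} and
Theorem~\ref{main:ufd} in Section~\ref{sec:completion}.

\section{The signature criterion}\label{sec:criterion}

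Write $R(X,H)=\bigoplus_{t\ge0}\HH^0(X,\OO_X(tH))$, and let
$\widehat R(X,H)$ be its completion at the vertex. The signature of a
smooth projective surface $S$ is $\sigma(S)=(K_S^2-2c_2(S))/3$.

\begin{theorem}[{Anghel--Chindea \cite[Theorem~D]{AC2}}]\label{thm:surface}
Let $S$ be a smooth connected complex projective surface and $H$ an ample
globally generated divisor with $\sigma(S)>H^2$. Let $x_0,x_1,x_2$ be
sections of $\OO_S(H)$ without common zero, and let $\nn$ be the maximal
ideal of $A=\CC[[x_0,x_1,x_2]]$. There are an integer $Q\ge3$ and a real
number $0<\theta_0<1$ such that every finite $\widehat R(S,H)$-module $M$
satisfies
\[
 \len(M/\nn^QM)\le(1-\theta_0)\,\len(A/\nn^Q)\,\nu_A(M).
\]
\end{theorem}

\begin{lemma}[{Finite-length changes; cf.\ \cite[Theorem~10.1]{AC2}}]
\label{lem:change}
In this situation put $B=\widehat R(S,H)$. If $B'\to B$ is a homomorphism
of finite $A$-algebras with kernel and cokernel of finite length, then
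$B'$ has an Euler gap over $A$.
\end{lemma}
\begin{proof}
Let $M$ be a finite $B'$-module. Dividing by the $A$-torsion preserves
the rank and does not increase $\nu_A$. We may thus assume that $M$ is
torsion-free, and then that $B'\subset B$. Put $b=\nu_A(M)$ and
$k=b-\rk_AM$, and write $M=A^b/L$. Implied constants below are
independent of $M$. We must prove that $b=O(k)$.

Call an endomorphism of $A^b$ \emph{small at order $t$} if its image in
$(A/\nn^t)^b$ has length $O(k)$. This property is preserved by sums of
boundedly many terms and by composition on either side. The module
$\operatorname{gr}_{\nn}M$ is generated in degree zero and has rank
$b-k$, so it contains a free module on $b-k$ generators of degree zero.
Hence the image of $L$ in $(A/\nn^t)^b$ has length at most
$k\len(A/\nn^t)$. In particular, endomorphisms with image in $L$ are
small at any fixed order.

Choose $c$ with $\nn^cB\subset B'$, and put $x=x_0^c$, $y=x_1^c$ and
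$t=Q+3c$. Let $\beta_1=1,\beta_2,\ldots,\beta_e$ generate $B$ as an
$A$-module. Lift the actions of $x\beta_i$ and $y\beta_i$ on $M$ to
matrices $U_i$ and $V_i$. The matrix $yU_i-xV_i$ has image in $L$, so it
vanishes modulo $\nn^t$ on a subspace of $\CC^b$ of codimension $O(k)$.
For $v$ in that subspace we have $U_iv\in xA^b+\nn^{t-c}A^b$, because $y$
is a nonzerodivisor on $\operatorname{gr}_{\nn}(A/x)$. There is therefore
a matrix $X_i$ such that $U_i-xX_i$ is small at order $t-c$.

As an associative $A$-algebra, $B$ is presented by finitely many
relations $r$ of degree at most two in the $\beta_i$: the relation
$\beta_1=1$, the linear relations, and the multiplication table. Each
matrix $x^2r(U/x)$ has image in $L$, so $x^2r(X)$ is small at order
$t-c$. Multiplication by $x^2$ embeds $A/\nn^Q$ in $A/\nn^{t-c}$, so
$r(X)$ is small at order $Q$.

Let $D\subset(A/\nn^Q)^b$ be the sum of the images of the $r(X)$, and put
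$D'=D+\sum_iX_iD$. This module has length $O(k)$, and the multiplication
table shows that it is stable under every $X_i$. Thus
$(A/\nn^Q)^b/D'$ is a $B$-module with at most $b$ generators over $A$.
Theorem~\ref{thm:surface} gives
$\theta_0\,b\len(A/\nn^Q)\le\len D'=O(k)$.
\end{proof}

Let $X$ be a normal complex projective variety of dimension $N\ge2$ that
is smooth in codimension two, and let $H$ be an ample globally generated
Cartier divisor. The class $K_X^2-2c_2(X)=2\operatorname{ch}_2(T_X)$ on
the smooth locus extends uniquely to a cycle class on $X$. Put
\[
 \kappa(X,H)=\frac{(K_X^2-2c_2(X))\cdot H^{N-2}}{H^N}.
\]
This number is unchanged by finite covers that are \'etale in codimension
two. If $S$ is a smooth surface cut out in the smooth locus by $N-2$
members of $|H|$, the normal bundle sequence gives
\begin{equation}\label{eq:section}
 3\sigma(S)/H^N=\kappa(X,H)-(N-2).
\end{equation}

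\begin{proposition}[The criterion]\label{prop:criterion}
If $\kappa(X,H)>N+1$, and $f_0,\ldots,f_N$ are sections of $\OO_X(H)$
without common zero, then $\widehat R(X,H)$ has an Euler gap over
$\CC[[f_0,\ldots,f_N]]$.
\end{proposition}
\begin{proof}
After a general linear change of the $f_i$, Bertini's theorem shows that
$f_3,\ldots,f_N$ cut out a smooth connected surface $S$ in the smooth
locus. By \eqref{eq:section}, $\sigma(S)>H^N$. The map
$R(X,H)/(f_3,\ldots,f_N)\to R(S,H)$ induces an isomorphism of sheaves on
$\PP^2$, so its kernel and cokernel have finite length.
Lemma~\ref{lem:change} applies to its completion.

For a finite $\widehat R(X,H)$-module $M$, the quotient
$M/(f_3,\ldots,f_N)M$ needs as many generators over
$\CC[[f_0,f_1,f_2]]$ as $M$ does over $\CC[[f_0,\ldots,f_N]]$. Its rank
is at least that of $M$, by semicontinuity. This proves \eqref{eq:gap}.
\end{proof}

\begin{lemma}[Flat base change]\label{lem:flat}
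Let $A\to A'$ be a flat homomorphism of regular local rings, not
necessarily local, and let $B$ be a finite $A$-algebra. If $B\otimes_AA'$
is a finite product of algebras with Euler gaps over $A'$, then $B$ has
an Euler gap over $A$.
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:gap} are additive in direct sums. Base change
preserves the rank and does not increase the number of generators.
\end{proof}

\section{A cover of projective space}\label{sec:cover}

Fix $n\ge2$ for the rest of the paper, and write $\mu_2=\{\pm1\}$. This
section constructs the cover $Y\to\PP^n$, which depends on an integer
$u\ge1$.

\subsection{The arrangement}
Choose an $8$-regular finite graph of girth greater than $n+1$
\cite{ES}, and let $v$ be its number of vertices. Add five new vertices,
and join each of them to all the old ones. Let $E$ and $T$ be the sets of
edges and triangles of the resulting graph. Every triangle consists of
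one new vertex and one old edge, so
\[
 |E|=9v,\qquad |T|=20v,\qquad |T|-2|E|=2v>0.
\]

Order the vertices, and attach to each vertex $a$ a general linear form
$L_a$ in $z_0,\ldots,z_n$ with rational coefficients. To an edge $ab$
with $a<b$ attach $L_a-L_b$. The generality that we need is the
following.
\begin{enumerate}
\item[$(*)$] The forms of any forest with $j\le n+1$ edges, together with
any $n+1-j$ of the variables, are linearly independent.
\end{enumerate}
Let $P=\CC[x_0,\ldots,x_n]$, and let $\ell_e\in P$ be obtained from the
form of the edge $e$ by the substitution $z_i=x_i^{4u}$. By $(*)$, each
$\ell_e$ defines a smooth Fermat hypersurface. A triangle $a<b<c$ gives
the relation $\ell_{ac}=\ell_{ab}+\ell_{bc}$.

For a scheme point $y\in\PP^n$, let $E_y$ be the set of edges whose forms
vanish at $y$, and let $T_y$ be the set of triangles with all edges in
$E_y$.

\begin{lemma}[Local independence]\label{lem:independence}
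The vectors $[ac]-[ab]-[bc]\in\CC^E$, for $abc\in T_y$, are linearly
independent.
\end{lemma}
\begin{proof}
By $(*)$, a forest in $E_y$ has at most $n$ edges. Suppose that there is
a nontrivial linear relation, and let $w$ be a new vertex of a triangle
occurring in it. Consider the old edges that form such a triangle with
$w$. Since the coefficients of the edges through $w$ cancel, these old
edges form a nonempty graph with no vertex of degree one. It contains a
cycle, of length greater than $n+1$, and hence a path with $n+1$ edges.
This is a contradiction.
\end{proof}

\subsection{The cover}
Let $D$ be the quotient of
$P[\xi_e,p_\tau,q_\tau:e\in E,\ \tau\in T]$ by the equations
$\xi_e^2=\ell_e$ and, for each triangle $\tau=abc$, the equations
\begin{equation}\label{eq:triangle}
 \xi_{ac}=p_\tau^2+q_\tau^2,\qquad
 \xi_{ab}=p_\tau^2-q_\tau^2,\qquad
 \xi_{bc}=2p_\tau q_\tau .
\end{equation}
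With $\deg\xi_e=2u$ and $\deg p_\tau=\deg q_\tau=u$, this is a finite
graded $P$-algebra. Put $Y'=\Proj D$. The group $\mu_2^T$ acts by
changing the signs of the pairs $(p_\tau,q_\tau)$. The equations
\eqref{eq:triangle} identify $\mathbf A^2/\mu_2$ with the cone
$\xi_{ac}^2=\xi_{ab}^2+\xi_{bc}^2$, so the ring of invariants is
\[
 B_0=P[\xi_e:e\in E]/(\xi_e^2-\ell_e).
\]
Put $Y_0=\Proj B_0$. Let $Y$ be the quotient of $Y'$ by the subgroup of
elements of $\mu_2^T$ with product one. There remains an involution
$\iota$ of $Y$ with $Y/\iota=Y_0$. Let $\rho\colon Y\to\PP^n$ be the
projection and $h$ the pulled-back hyperplane class. Write
\[
 \rho_*\OO_Y=\mathcal B_0\oplus\mathcal B_1
\]
for the decomposition into the invariant and anti-invariant parts.

\begin{proposition}[Geometry of the cover]\label{prop:cover}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y$ is a normal variety, smooth in codimension two, and $\rho$ is
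flat. The fixed locus of $\iota$ has codimension two.
\item $\rho$ is Galois. Its group $G$ is a central extension of
$G_0=\mu_2^E$ by $\langle\iota\rangle$, and $\iota$ is a commutator in
$G$.
\item A resolution $\widetilde Y_0$ of $Y_0$ satisfies
$\HH^1(\widetilde Y_0,\OO)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Work over the local ring $\OO_y$ of a point $y\in\PP^n$, with
$\OO(1)$ trivialized. For $\tau\notin T_y$, adjoining $p_\tau,q_\tau$ is
an \'etale double cover, since $\mathbf A^2\to\mathbf A^2/\mu_2$ is
\'etale away from the origin. So consider the algebra in which only the
$\xi_e$ and the pairs with $\tau\in T_y$ are adjoined.

Modulo \eqref{eq:triangle}, the elements $r_e=\xi_e^2-\ell_e$ satisfy
$r_{ac}=r_{ab}+r_{bc}$. By Lemma~\ref{lem:independence}, $|T_y|$ of them
are redundant. The algebra is thus defined by $|E|+2|T_y|$ equations in
the same number of variables, and it is finite over $\OO_y$. It is
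therefore a complete intersection, flat over $\OO_y$. Hence $Y'$ is flat
over $\PP^n$, and so is $Y$, whose structure sheaf is a direct summand.

Let $y$ have codimension at most two. Then $E_y$ is a forest with at most
two edges, or a triangle. The forms of a spanning forest are part of a
regular system of parameters of $\OO_y$. For one edge this is the
smoothness of the Fermat hypersurface. For two edges, $(*)$ shows that
$y$ lies on no coordinate hyperplane, so the substitution is \'etale at
$y$. In the forest case $Y'$ is \'etale over the regular ring obtained by
taking square roots of these parameters. In the triangle case it is
\'etale over
\[
 \OO_y[p,q]/\bigl(\ell_{ab}-(p^2-q^2)^2,\ \ell_{bc}-4p^2q^2\bigr),
\]
which is a regular local ring with parameters $p,q$, of degree $16$ over
$\OO_y$.

An element of $\mu_2^T$ fixes a point over $y$ only if it is supported in
$T_y$. Since $|T_y|\le1$, the map $Y'\to Y$ is \'etale over $y$. So $Y$ is
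Cohen--Macaulay and smooth in codimension two, hence normal. The fixed
points of $\iota$ are the points where some pair $(p_\tau,q_\tau)$
vanishes, and they form a nonempty set of codimension two. The quotient
$Y_0$ is normal and connected. Since $\iota$ has a fixed point, $Y$ is
connected too.

(b) The sign changes of $\xi_{bc}$, $\xi_{ab}$ and $\xi_{ac}$ lift, on the
triangle $abc$, to
\[
 (p,q)\mapsto(p,-q),\qquad(p,q)\mapsto(q,p),\qquad
 (p,q)\mapsto(\sqrt{-1}\,q,-\sqrt{-1}\,p).
\]
These lifts commute with $\mu_2^T$, so every element of $G_0$ lifts to
$Y$. The first two substitutions anticommute, and two edges lie in at
most one common triangle. The commutator of the corresponding lifts
therefore changes the sign of exactly one pair, and it induces $\iota$.

(c) Let $S_0\subset Y_0$ and $\widetilde S_0\subset\widetilde Y_0$ be the
preimages of a general plane. The pullback of $\OO(1)$ is nef and big, so
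Kawamata--Viehweg vanishing, applied to successive sections, embeds
$\HH^1(\widetilde Y_0,\OO)$ in $\HH^1(\widetilde S_0,\OO)$. By the local
description in (a), $S_0$ has only ordinary double points, which are
rational. The last group is thus $\HH^1(S_0,\OO)$. It vanishes because
the direct image of $\OO_{S_0}$ on the plane is a sum of line bundles.
\end{proof}

\begin{proposition}[Invariants of the cover]\label{prop:invariants}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kappa(Y,h)=n+1+6(|T|-2|E|)u^2\ge6u^2$.
\item $\mathcal B_0$ is a sum of line bundles of nonpositive degree.
\item There is an integer $\gamma\ge1$, independent of $u$, such that
$\HH^i(\PP^n,\mathcal B_1(t))=0$ for all $i>0$ and $t\ge\gamma u$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $S\subset Y$ be the preimage of a general plane. Its branch locus
consists of $k=|E|$ smooth curves of degree $d=4u$, any two of which are
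transversal. The numbers of double and triple points satisfy
\[
 t_3=|T|d^2,\qquad t_2+3t_3=\binom k2d^2 .
\]
The local degree of the cover is $2$ at a smooth point of the branch
locus, $4$ at a double point and $16$ at a triple point. The smooth part
of the branch locus has Euler number $k(3d-d^2)-2t_2-3t_3$. Hence
\[
 \frac{K_S^2}{|G|}=\Bigl(\frac{kd}2-3\Bigr)^2,\qquad
 \frac{c_2(S)}{|G|}=3-\frac{k(3d-d^2)}2+\frac{t_2}4+\frac{9t_3}{16}.
\]
Substituting $k^2d^2=kd^2+2t_2+6t_3$ gives
\[
 \frac{3\sigma(S)}{|G|}=3-\frac34kd^2+\frac38t_3=3+6(|T|-2|E|)u^2 .
\]
Now use \eqref{eq:section}, with $h^n=|G|$.

(b) The squarefree monomials in the $\xi_e$ form a basis of $B_0$ over
$P$.

(c) Let $\mathcal N$ be the bundle $\mathcal B_1$ for $u=1$. For general
$u$ we have $\mathcal B_1=\pi^*\mathcal N$, where $\pi$ raises the
coordinates of $\PP^n$ to the power $u$. The sheaf $\pi_*\OO(t)$ is a sum
of line bundles of degree greater than $t/u-n-1$. By the projection
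formula, it suffices to choose $\gamma$ so that $\mathcal N(a)$ has no
higher cohomology for $a\ge\gamma-n-1$.
\end{proof}

\section{Raising the depth}\label{sec:depth}

This section proves Theorem~\ref{main:depth}. We carry out the
construction in a family, as this is needed in Section~\ref{sec:ufd}.

\subsection{A binary code}
Choose $s$ with $2^s\ge4\gamma^2$. Put $V=\FF_2^{s+2}$ and
$\Pi=\mathrm{GL}(V)$; the group $\Pi$ is perfect. Let $I$ be the set of
linearly independent tuples $i=(v_0,\ldots,v_s)$ in $V$. To such a tuple
attach
\[
 j(i)=\bigl(v_0+\langle v_1,\ldots,v_s\rangle,\ v_1,\ldots,v_s\bigr),
\]
and let $J$ be the set of these objects. The group $\Pi$ is transitive on
$I$ and on $J$. Each fibre $I_j$ of the map $I\to J$ has $2^s$ elements,
and $|J|\ge3$.

For $\lambda=(\lambda_0,\ldots,\lambda_s,c)$ in
$\Lambda=(V^*)^{s+1}\oplus\FF_2$, put
\[
 \varphi_i(\lambda)=c+\sum_{a=0}^s\lambda_a(v_a),\qquad
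 \varepsilon_j(\lambda)=\lambda_0(v_1),\qquad
 w_j(\lambda)=\#\{i\in I_j:\varphi_i(\lambda)=1\}.
\]

\begin{lemma}[Weights]\label{lem:code}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The linear forms $\varepsilon_j$ and $\varphi_i$ on $\Lambda$ are
nonzero, and the $\varphi_i$ are pairwise distinct.
\item If $\varepsilon_j(\lambda)=1$, then $w_j(\lambda)=2^{s-1}$.
\item If $\varepsilon_j(\lambda)=1$ for some $j$, then there is $j'$ with
$\varepsilon_{j'}(\lambda)=0$ and $w_{j'}(\lambda)=2^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. In (b), replacing $v_0$ by $v_0+v_1$ is an
involution of $I_j$ that changes the value of $\varphi_i(\lambda)$.

In (c) we have $\lambda_0\ne0$. Choose independent vectors
$v_1,\ldots,v_s$ in $\ker\lambda_0$, which has dimension $s+1$. The form
$\lambda_0$ takes both values outside their span, so we can choose $v_0$
there with $\varphi_i(\lambda)=1$. Then $j'=j(i)$ has the required
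properties.
\end{proof}

Each $\lambda$ defines the character
$(\zeta,\eta)\mapsto\prod_j\zeta_j^{\varepsilon_j(\lambda)}
\prod_i\eta_i^{\varphi_i(\lambda)}$ of $\mu_2^J\times\mu_2^I$. Let $C$ be
the common kernel of these characters; it is stable under $\Pi$. Write
$|\zeta|$ and $|\eta|$ for the numbers of entries equal to $-1$.
Lemma~\ref{lem:code}(a) says that
\begin{equation}\label{eq:distance}
 2|\zeta|+|\eta|\ge3\qquad\text{for }1\ne(\zeta,\eta)\in C .
\end{equation}
Taking $\lambda=(0,\ldots,0,1)$ shows that $\prod_i\eta_i=1$ on $C$.

We now fix the remaining parameters:
\[
 N=n|J|,\qquad u=2^{s-1}N,\qquad\delta=\gamma N .
\]
They satisfy
\begin{equation}\label{eq:parameters}
 2^{s-1}\delta=\gamma u,\qquad
 2^s\delta^2=\frac{4\gamma^2}{2^s}\,u^2\le u^2 .
\end{equation}

\subsection{The family}
Put $B=R(Y,h)$ and $Z=(\PP^n)^J$, so that $\dim Z=N$. Let $h_j$ be the
hyperplane class of the $j$th factor, and put $H=\sum_jh_j$. We use the
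same symbols for pullbacks.

For each $i\in I$, let $F_i$ be a form of degree $2\delta$ in the
coordinates of the factor $j(i)$, with indeterminate coefficients. Let
$\mathcal A$ be the polynomial ring over $\CC$ on the coefficients of all
the $F_i$, and put
\[
 \mathcal C=\bigl(B^{\otimes J}\otimes\mathcal A\bigr)[y_i:i\in I]\big/(y_i^2-F_i).
\]
This ring is $\ZZ^J$-graded: the $j$th copy of $B$ is graded by the $j$th
coordinate, $y_i$ has degree $\delta$ in the coordinate $j(i)$, and
$\mathcal A$ has degree zero. The same equations define a finite flat
cover
\[
 \mathcal Y\longrightarrow Y^J\times\Spec\mathcal A
\]
inside the total space of $\bigoplus_i\OO(\delta h_{j(i)})$.

Where a coordinate $x$ of the factor $j(i)$ is invertible, the equation
$y_i^2=F_i$ can be solved for the coefficient of $x^{2\delta}$. This has
three consequences.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\mathcal Y\to Y^J$ is a Zariski locally trivial bundle of affine
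spaces, with the $y_i$ among the fibre coordinates.
\item The same holds for $\Spec\mathcal C\to(\Spec B)^J$ over the open set
where no component is the vertex.
\item $\mathcal C$ is a normal domain. Indeed, it is free over the normal
domain $B^{\otimes J}\otimes\mathcal A$, and by (F2) it is normal and
irreducible outside a closed set of codimension $n+1$.
\end{enumerate}

The group $\mu_2^J\times\mu_2^I$ acts on $\mathcal C$ and $\mathcal Y$,
through the involution $\iota$ on each factor and the signs of the $y_i$.
By (F1) and Proposition~\ref{prop:cover}(a), $\mathcal Y$ is smooth in
codimension two, and the fixed locus of $(\zeta,\eta)$ has codimension at
least $2|\zeta|+|\eta|$. By \eqref{eq:distance}, $C$ acts freely in
codimension two. Thus $\mathcal X=\mathcal Y/C$ is smooth in codimension
two. Its section ring is
\[
 \mathcal R=\bigoplus_{t\ge0}\HH^0(\mathcal X,\OO(tH))
 =\bigoplus_{t\ge0}\bigl(\mathcal C_{(t,\ldots,t)}\bigr)^C .
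\]
Decomposing into characters gives an isomorphism of modules over
$R(Z,H)\otimes\mathcal A$,
\begin{equation}\label{eq:module}
 \mathcal R\simeq\mathcal M\otimes\mathcal A,\qquad
 \mathcal M=\bigoplus_{t\in\ZZ}\HH^0(Z,\mathcal E(tH)),\qquad
 \mathcal E=\bigoplus_\lambda\ \mathop{\boxtimes}_{j\in J}
 \mathcal B_{\varepsilon_j(\lambda)}\bigl(-\delta w_j(\lambda)\bigr).
\end{equation}
Here $\lambda$ runs over representatives of the characters that are
trivial on $C$.

\begin{proposition}[Vanishing in low degrees]\label{prop:vanishing}
We have $\HH^k(Z,\mathcal E(tH))=0$ for $0<k<n$ and all $t\in\ZZ$.
Consequently $\mathcal M$ has depth at least $n+1$.
\end{proposition}
\begin{proof}
Apply the K\"unneth formula to the summand indexed by $\lambda$. A factor
with $\varepsilon_j(\lambda)=0$ is a sum of line bundles on $\PP^n$, so it
has cohomology only in degrees $0$ and $n$. This settles the case where
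all $\varepsilon_j(\lambda)$ vanish.

Otherwise take $j'$ as in Lemma~\ref{lem:code}(c). If $t<2^s\delta$, the
factor $j'$ is a sum of line bundles of negative degree. Its cohomology
lies in degree $n$, so that of the product lies in degrees at least $n$.
If $t\ge2^s\delta$, each factor with $\varepsilon_j(\lambda)=1$ is
$\mathcal B_1(t-2^{s-1}\delta)$, by Lemma~\ref{lem:code}(b). The twist is
at least $2^{s-1}\delta=\gamma u$, so this factor has no higher
cohomology, by Proposition~\ref{prop:invariants}(c). The product then has
cohomology only in degrees divisible by $n$.
\end{proof}

\subsection{The generic fibre}
For a linear form $l$ on $\PP^n$, the product of its copies on all the
factors is a $\Pi$-invariant section of $\OO_Z(H)$. These sections have no
common zero. Choose $\mathbf f=(f_0,\ldots,f_N)$ in their span, with
rational coefficients and no common zero. The resulting map $Z\to\PP^N$
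is finite and flat, and $\mathcal E$ is a vector bundle. Hence
$\mathcal M$ is a finite $\CC[\mathbf f]$-module that is locally free away
from the origin.

\begin{proposition}[Euler gap on the generic fibre]\label{prop:fibre}
Let $\Omega$ be a field abstractly isomorphic to $\CC$, and let
$a\colon\mathcal A\to\Omega$ be an injective homomorphism. Then
$\mathcal R_a=\mathcal R\otimes_{\mathcal A}\Omega$ is a normal domain,
and its completion at the vertex has an Euler gap over
$\Omega[[\mathbf f]]$.
\end{proposition}
\begin{proof}
Let $Y_a$ and $X_a=Y_a/C$ be the geometric generic fibres of $\mathcal Y$
and $\mathcal X$ defined by $a$. In characteristic zero they inherit
normality and smoothness in codimension two, and $Y_a\to X_a$ is \'etale
in codimension two. They are connected, because the direct image of
$\OO_{Y_a}$ on $Y_\Omega^J$ is the sum of $\OO$ and of line bundles
without sections. Moreover $\mathcal R_a=R(X_a,H)$.

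The variety $Y_a$ is cut out in the total space of
$\bigoplus_i\OO(\delta h_{j(i)})$ by a section of
$\bigoplus_i\OO(2\delta h_{j(i)})$. Away from codimension three we
therefore have
\[
 2\operatorname{ch}_2(T_{Y_a})=\sum_{j\in J}
 \Bigl(2\operatorname{pr}_j^*\operatorname{ch}_2(T_Y)-3\cdot2^s\delta^2h_j^2\Bigr).
\]
If $\alpha$ is a class of codimension two on $Y$, the multinomial theorem
gives
\[
 \frac{\operatorname{pr}_j^*\alpha\cdot H^{N-2}}{H^N}
 =\frac{n(n-1)}{N(N-1)}\cdot\frac{\alpha\cdot h^{n-2}}{h^n}.
\]
Sum over the $N/n$ factors. By Proposition~\ref{prop:invariants}(a) and
\eqref{eq:parameters},
\begin{equation}\label{eq:kappa}
 \kappa(X_a,H)=\frac{n-1}{N-1}\bigl(\kappa(Y,h)-3\cdot2^s\delta^2\bigr)
 \ge\frac{3u^2}{N-1}>3N>N+4 .
\end{equation}
Apply Proposition~\ref{prop:criterion} over $\Omega\simeq\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:depth}]
An algebraic closure $\Omega$ of $\Frac\mathcal A$ has the cardinality of
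the continuum, so it is isomorphic to $\CC$. Take the completion of
$\mathcal R_a$, which is normal by excellence. As a module over
$\Omega[\mathbf f]$, the ring $\mathcal R_a$ is $\mathcal M\otimes\Omega$.
It is thus Cohen--Macaulay away from the vertex, and has depth at least
$n+1$ by Proposition~\ref{prop:vanishing}. The Euler gap is
Proposition~\ref{prop:fibre}.
\end{proof}

\section{A factorial ring of invariants}\label{sec:ufd}

\subsection{The group}
Let $\Gamma_1\subset G^J$ consist of the tuples whose images in $G_0$ have
product one. Let $\Gamma_2\subset\mu_2^I$ consist of the tuples with
product one. The group $\Pi$ acts on $\mathcal C$ by permuting the tensor
factors, the $y_i$ and the coefficients of the $F_i$. The torus
$\mathbf T=\{(t_j)\in(\CC^*)^J:\prod_jt_j=1\}$ acts through the grading.
Put
\[
 \widetilde\Gamma=(\Gamma_1\times\Gamma_2)\rtimes\Pi,\qquad
 \Gamma=\widetilde\Gamma/C,\qquad
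 \mathbf G=\mathbf T\rtimes\widetilde\Gamma .
\]
Here $C$ is normal in $\widetilde\Gamma$, since it is central in
$\Gamma_1\times\Gamma_2$ and stable under $\Pi$. Let $W$ be the regular
representation of $\Gamma$, and define
\[
 \mathcal D=\mathcal C\otimes\Sym W,\qquad
 R=\mathcal D^{\mathbf G}=(\mathcal R\otimes\Sym W)^\Gamma .
\]
Double the degrees in $B$, give the variables of $\mathcal A$ and $W$
degree two, and give each $y_i$ degree $2\delta+1$. Then $\mathcal D$ and
$R$ are finitely generated positively graded normal domains with
degree-zero part $\CC$. In particular their units are the nonzero
constants.

\begin{lemma}[Characters]\label{lem:characters}
Every character of the algebraic group $\mathbf G$ is trivial.
\end{lemma}
\begin{proof}
A character is trivial on the perfect group $\Pi$, and its restrictions
to $\mathbf T$, $\Gamma_1$ and $\Gamma_2$ are $\Pi$-invariant.

On $\mathbf T$ it is given by a vector in $\ZZ^J$ that is invariant up to
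adding a constant vector. Comparing sums of coordinates shows that the
vector is invariant. It is constant by transitivity, so the character is
trivial on $\mathbf T$.

Choose $\alpha,\beta\in G$ with commutator $\iota$. On any three factors,
the commutator of $(\alpha,\alpha^{-1},1)$ and $(\beta,1,\beta^{-1})$ is
$(\iota,1,1)$. So the character is trivial on
$\langle\iota\rangle^J$. The group
$(\Gamma_1/\langle\iota\rangle^J)\times\Gamma_2$ is a product of copies of
the product-one subgroups of $\mu_2^J$ and $\mu_2^I$. A character of such
a subgroup is given by a subset of $J$ or $I$, up to complement. Since
$\Pi$ has no subgroup of index two, an invariant character comes from an
invariant subset. By transitivity that character is trivial.
\end{proof}

\subsection{Divisors}
\begin{lemma}[Invariant divisors]\label{lem:divisors}
Every $\mathbf G$-invariant Weil divisor on $\Spec\mathcal D$ is
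principal.
\end{lemma}
\begin{proof}
Let $U\subset\Spec B$ be the set of smooth points that are not fixed by
$\iota$, and put $U_0=U/\iota\subset\Spec B_0$. Both are smooth, with
complements of codimension at least two. The same is true of the preimage
$\widetilde U$ of $U^J$ in $\Spec\mathcal D$. An invariant divisor defines
a $\mathbf G$-linearized line bundle on $\widetilde U$, and we must show
that the underlying line bundle is trivial.

\emph{Step 1: descent.}
By (F2), $\widetilde U\to U^J$ is a bundle of affine spaces. It has an
equivariant section, obtained by setting the $y_i$ and the variables of
$\mathcal A$ and $W$ equal to zero. Our line bundle is therefore the
pullback of its restriction to that section, which is
$\Gamma_1$-linearized. The subgroup $\langle\iota\rangle^J$ acts freely on
$U^J$. So the restriction descends to a line bundle $\mathcal L$ on
$U_0^J$, linearized under the product-one subgroup of $G_0^J$.

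\emph{Step 2: splitting.}
The variety $U_0$ is birational to $Y_0\times\PP^1$. By
Proposition~\ref{prop:cover}(c), a smooth projective compactification
$\overline U_0$ has $\HH^1(\OO)=0$. Hence
$\Pic(\overline U_0^J)=\Pic(\overline U_0)^J$
\cite[Exercise~III.12.6]{Ha}, and so
$\mathcal L=\boxtimes_j\mathcal L_j$. The product-one subgroup maps onto
each factor $G_0$, so the isomorphism class of $\mathcal L_j$ is
$G_0$-invariant.

\emph{Step 3: linearization.}
The units on $U_0$ and on $U_0^J$ are constant. The lifts of elements of
$G_0$ to $\mathcal L_j$ thus form a central extension of $G_0$ by
$\CC^*$. For $\alpha,\beta\in G_0$, consider the elements
$(\alpha,\alpha^{-1},1)$ and $(\beta,1,\beta^{-1})$, placed on three
factors of which the first is $j$. Their lifts to $\mathcal L$ commute,
because $\mathcal L$ is linearized. Their commutator is also the
commutator of the lifts of $\alpha$ and $\beta$ to $\mathcal L_j$. The
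extension is therefore abelian, and it splits since $\CC^*$ is divisible.
Thus $\mathcal L_j$ can be $G_0$-linearized.

\emph{Step 4: triviality.}
By Hilbert's Theorem~90, $\mathcal L_j$ has a nonzero invariant rational
section. So it is defined by a $G_0$-invariant divisor on $\Spec B_0$.
Such a divisor is an integral combination of reduced preimages of prime
divisors of $\Spec P$. The reduced preimage of $\{\ell_e=0\}$ is the
divisor of $\xi_e$. Any other prime divisor is unramified, and its
preimage is the divisor of its equation. Hence $\mathcal L_j$ is trivial.
\end{proof}

\subsection{Properties of the ring of invariants}
Put $\mathcal S=\mathcal A\otimes\Sym W$, and choose a homogeneous system
of parameters $\mathbf g$ of $\mathcal S^\Gamma$. The polynomial ring
$\mathcal S$ is free over $\CC[\mathbf g]$. By \eqref{eq:module}, $R$ is
finite over its polynomial subring $\CC[\mathbf f,\mathbf g]$.

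\begin{proposition}[The graded ring]\label{prop:graded}
The ring $R$ is factorial and satisfies $(R_2)$ and $(S_{n+1})$. Its
completion $\widehat R$ at the irrelevant ideal has an Euler gap over
$\CC[[\mathbf f,\mathbf g]]$.
\end{proposition}
\begin{proof}
\emph{Factoriality.}
The divisor on $\Spec\mathcal D$ of a nonzero element of $R$ is a sum of
finite $\mathbf G$-orbits of prime divisors. By
Lemma~\ref{lem:divisors}, the sum of each such orbit is the divisor of an
element of $\mathcal D$. That element is a semi-invariant, because the
units are constant. It lies in $R$ by Lemma~\ref{lem:characters}. Thus
the monoid $(R\setminus\{0\})/\CC^*$ is free on these orbits.

\emph{The condition $(R_2)$.}
Outside a closed set of codimension $N+1$, the scheme $\Spec\mathcal R$ is
a $\CC^*$-bundle over $\mathcal X$. So it is smooth in codimension two.
The fixed space in $W$ of a nontrivial element of $\Gamma$ has
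codimension at least $|\Gamma|/2\ge3$. Hence $\Gamma$ acts freely in
codimension two on $\Spec(\mathcal R\otimes\Sym W)$, and $R$ satisfies
$(R_2)$.

\emph{The condition $(S_{n+1})$.}
The $\CC[\mathbf f]$-module $\mathcal M$ is locally free away from the
origin and has depth at least $n+1$ there, so it satisfies $(S_{n+1})$.
The same then holds for the $\CC[\mathbf f,\mathbf g]$-module
$\mathcal M\otimes\mathcal S\simeq\mathcal R\otimes\Sym W$, and for its
direct summand $R$. By going down, a prime of $R$ has the same height as
its contraction. So the ring $R$ satisfies $(S_{n+1})$.

\emph{The Euler gap.}
Let $\Omega$ be an algebraic closure of $\Frac\CC[[\mathbf g]]$; it is
isomorphic to $\CC$. The ring $\mathcal S\otimes_{\CC[\mathbf g]}\Omega$
is a product of copies of $\Omega$, indexed by the embeddings
$\mathcal S\to\Omega$ over $\CC[\mathbf g]$. The group $\Gamma$ permutes
these embeddings freely, since it acts faithfully on $\mathcal S$.
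Invariants commute with this base change, so
\[
 R\otimes_{\CC[\mathbf g]}\Omega\simeq\prod_a\mathcal R_a
\]
as $\Omega[\mathbf f]$-algebras. Here $a$ runs over the restrictions to
$\mathcal A$ of one embedding from each orbit.

The map $\CC[[\mathbf f,\mathbf g]]\to\Omega[[\mathbf f]]$ is flat: it is
obtained by localizing at $(\mathbf f)$, completing, and extending the
coefficient field. The base change of $\widehat R$ along it is the
product of the completions of the $\mathcal R_a$.
Proposition~\ref{prop:fibre} and Lemma~\ref{lem:flat} give the Euler gap.
\end{proof}

\section{Completion and mixed characteristic}\label{sec:completion}

The completion of a factorial ring need not be factorial. The depth
obtained in Section~\ref{sec:depth} is what allows us to complete $R$.

\begin{lemma}[{Completion; cf.\ \cite{Sc,Fl}}]\label{lem:completion}
Let $\oo$ be a field or a complete discrete valuation ring. Let
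$S=\bigoplus_{k\ge0}S_k$ be a finitely generated graded $\oo$-algebra with
$S_0=\oo$, and let $\mm$ be its homogeneous maximal ideal. If $S$ is
factorial and satisfies $(R_2)$ and $(S_3)$, then its $\mm$-adic
completion $\widehat S=\prod_kS_k$ is factorial.
\end{lemma}
\begin{proof}
We first show that the normal domain $S'=S[[t]]$ is factorial. Let $M$ be
a reflexive $S'$-module of rank one. Then $M/tM$ is torsion-free over
$S$. If $\mathfrak p\subset S$ has height at most two, then
$S'_{(\mathfrak p,t)}$ is regular, so $M$ is free there. Since $S$ is
factorial, $M/tM$ is isomorphic to an ideal $\mathfrak a$ that lies in no
prime of height at most two. The condition $(S_3)$ gives
\[
 \Hom_S(\mathfrak a,S)=S,\qquad
 \Ext^1_{S'}(M,S)=\Ext^1_S(\mathfrak a,S)=\Ext^2_S(S/\mathfrak a,S)=0 .
\]
Thus $t$ is surjective on $\Ext^1_{S'}(M,S')$, and this module vanishes by
Nakayama's lemma. It follows that $M^*/tM^*\simeq\Hom_S(\mathfrak a,S)$ is
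cyclic. Hence $M^*$ is free, and so is $M$.

Let $S''$ be the localization of $S'$ at the prime $\mm S'$. It is
factorial, and $t$ is a unit in it. The formula
$\sum s_k\mapsto\sum s_kt^k$ defines a local homomorphism
$\widehat S\to S''$. Its restriction to $S$ is flat, being the composite
of the inclusion $S\to S[t^{\pm1}]$, an automorphism of $S[t^{\pm1}]$, and
the flat map $S[t^{\pm1}]\to S''$. By the local criterion,
$\widehat S\to S''$ is flat. The ring $\widehat S$ is a normal domain by
excellence. A reflexive $\widehat S$-module of rank one stays reflexive
over $S''$, so it becomes free there. It is therefore free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:ufd}]
(a) Take $\widehat R$. It is factorial by Proposition~\ref{prop:graded}
and Lemma~\ref{lem:completion}. It inherits $(R_2)$ and $(S_{n+1})$ from
the excellent ring $R$, and it has an Euler gap by
Proposition~\ref{prop:graded}.

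(b) The rings and group actions above are defined over
$\mathbf Q(\sqrt{-1})$, and we may choose $\mathbf g$ over that field. So
$R$ has a flat graded model over $\ZZ[\sqrt{-1},1/m]$, for some even $m$,
that is finite over the polynomial ring on $\mathbf f,\mathbf g$. After
enlarging $m$, all geometric fibres of the model are domains satisfying
$(R_2)$ and $(S_{n+1})$ \cite[\S\S9.7 and 9.9]{EGA}.

Let $p\nmid m$, and let $\oo$ be the ring of Witt vectors of
$\overline{\FF}_p$. It contains $\sqrt{-1}$. Let $R_\oo$ be the base
change of the model to $\oo$. It satisfies $(R_2)$ and $(S_{n+1})$,
because it is flat over $\oo$ and both fibres do.

The field $K=\Frac\oo$ has the cardinality of the continuum, so it embeds
in $\CC$ over $\mathbf Q(\sqrt{-1})$. Then $R_K\otimes_K\CC=R$. A
homogeneous divisorial ideal of $R_K$ becomes principal in $R$, and hence
is principal. Such ideals generate the class group, so $R_K$ is
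factorial. The element $p$ is prime in $R_\oo$, so $R_\oo$ is factorial by
Nagata's criterion. By Lemma~\ref{lem:completion}, its completion
$\widehat R_\oo$ is factorial. It has residue field $\overline{\FF}_p$ and
inherits the two Serre conditions.

Finally, the composite
\[
 \oo[[\mathbf f,\mathbf g]]\longrightarrow K[[\mathbf f,\mathbf g]]
 \longrightarrow\CC[[\mathbf f,\mathbf g]]
\]
is flat; the first map is the completion of a localization. The base
change of $\widehat R_\oo$ along it is $\widehat R$, so
Lemma~\ref{lem:flat} gives the Euler gap.
\end{proof}

\begin{remark}[Small Cohen--Macaulay modules]\label{rem:small}
Their absence does not depend on Theorem~\ref{thm:surface}. Such a module
is free over the regular subring. The flat base changes above would thus
produce one over the completion of some $\mathcal R_a$. Its reduction
modulo $f_3,\ldots,f_N$, chosen as in Proposition~\ref{prop:criterion},
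has depth three. It equals its own module of sections over the punctured
spectrum, so it is a small Cohen--Macaulay module over $\widehat R(S,H)$
for a smooth surface section $S$.

By \eqref{eq:section} and \eqref{eq:kappa}, $\sigma(S)>2(H|_S)^2$. This
contradicts \cite[Theorem~1.2]{OAI}, reproved in
\cite[Theorem~10.3]{An3}: for $H$ ample and globally generated on a
smooth connected complex projective surface, that inequality excludes
small Cohen--Macaulay modules over the completed section ring.
\end{remark}

\section{Scope and open questions}

The rings of Theorem~\ref{main:ufd} have very large dimension, and their
non-Cohen--Macaulay locus has positive dimension. We make no claim in
equal characteristic $p$. The construction leaves the following questions
open.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{Dimension.} A factorial counterexample with residue field
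$\CC$ must have dimension at least five. What is the least possible
dimension?
\item \emph{Isolated singularities.} Is there a factorial counterexample
with an isolated singularity? Our argument controls the singularities
only up to codimension two.
\item \emph{Small primes.} Does Theorem~\ref{main:ufd}(b) hold for every
prime? The proof uses a model whose special fibre satisfies the two Serre
conditions.
\end{enumerate}

\begin{thebibliography}{BHH}
\bibitem[An2]{An2} C.~Anghel, \emph{Polarized varieties without
arithmetically Cohen--Macaulay bundles and section rings without graded
maximal Cohen--Macaulay modules in characteristic zero},
arXiv:2609.15589.
\bibitem[An3]{An3} C.~Anghel, \emph{The recent counterexamples to the
Eisenbud--Schreyer--Weyman Ulrich problem (2003) and to Hochster's small
Cohen--Macaulay conjecture (1973): a survey, with a generalization to
arbitrary dimension}, arXiv:2610.30027.
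\bibitem[AC1]{AC1} C.~Anghel and F.~Chindea, \emph{Geometric obstructions
to lim Cohen--Macaulay sequences}, arXiv:2611.41725.
\bibitem[AC2]{AC2} C.~Anghel and F.~Chindea, \emph{Nonexistence of weakly
lim Cohen--Macaulay sequences}, arXiv:2612.22899.
\bibitem[BHH]{BHH} G.~Barthel, F.~Hirzebruch and T.~H\"ofer,
\emph{Geradenkonfigurationen und Algebraische Fl\"achen}, Vieweg, 1987.
\bibitem[BHM]{BHM} B.~Bhatt, M.~Hochster and L.~Ma, \emph{Lim
Cohen--Macaulay sequences of modules}, 2026.
\bibitem[Ch]{Ch} L.~Chen, \emph{A local cohomology obstruction to small
Cohen--Macaulay modules}, arXiv:2609.24142.
\bibitem[ES]{ES} P.~Erd\H os and H.~Sachs, \emph{Regul\"are Graphen
gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z.
Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12}
(1963), 251--257.
\bibitem[Fl]{Fl} H.~Flenner, \emph{Divisorenklassengruppen quasihomogener
Singularit\"aten}, J. Reine Angew. Math. \textbf{328} (1981), 128--160.
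\bibitem[FK]{FK} E.~Freitag and R.~Kiehl, \emph{Algebraische
Eigenschaften der lokalen Ringe in den Spitzen der Hilbertschen
Modulgruppen}, Invent. Math. \textbf{24} (1974), 121--148.
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28}
(1966).
\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic Geometry}, Springer,
1977.
\bibitem[HO]{HO} R.~Hartshorne and A.~Ogus, \emph{On the factoriality of
local rings of small embedding codimension}, Comm. Algebra \textbf{1}
(1974), 415--437.
\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{Arrangements of lines and algebraic
surfaces}, in: Arithmetic and Geometry II, Birkh\"auser, 1983, 113--140.
\bibitem[Ho]{Ho} M.~Hochster, \emph{Cohen--Macaulay modules}, in:
Conference on Commutative Algebra, Lecture Notes in Math. 311, Springer,
1973, 120--152.
\bibitem[Li]{Li} J.~Lipman, \emph{Unique factorization in complete local
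rings}, Proc. Sympos. Pure Math. \textbf{29} (1975), 531--546.
\bibitem[Ma]{Ma} L.~Ma, \emph{Lim Ulrich sequences and Lech's
conjecture}, Invent. Math. \textbf{231} (2023), 407--429.
\bibitem[OAI]{OAI} OpenAI, \emph{A complete local domain without a small
Cohen--Macaulay module}, manuscript of 23 September 2026,
github.com/openai/math.
\bibitem[Pa]{Pa} R.~Pardini, \emph{Abelian covers of algebraic
varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.
\bibitem[Sc]{Sc} G.~Scheja, \emph{Einige Beispiele faktorieller lokaler
Ringe}, Math. Ann. \textbf{172} (1967), 124--134.
\bibitem[Ta]{Ta} E.~Tavanfar, \emph{Reduction of some homological
conjectures to excellent unique factorization domains},
arXiv:1607.00025.
\end{thebibliography}
\end{document}
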